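\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CT{{\mathcal T}}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Coppersmith--Rivlin inequality on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a polynomial of degree $n$ can be on a convex body in $\RR^d$ if it is bounded by $1$ at $M$ uniformly distributed points. For a grid, the logarithm of the largest value $\Lambda_n$ has order $n^2/M^{1/d}$ on every convex body. For independent random points we give the order on every convex body in terms of its geometry; it is $n^2/M^{1/d}$ on polytopes and cones, but only $n^{d+1}/M$ on smooth bodies. On the unit ball we also find the constant:
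$$
 \log \Lambda_n = (1+o(1))\,\frac{n^{d+1}}{(d+1)!\,M}, \qquad n^d \ll M \ll \frac{n^{d+1}}{\log n}.
$$
As a consequence, the impossibility theorem of Platte, Trefethen and Kuijlaars holds in several variables, with sharp exponents that depend on the shape of the domain.
\end{abstract}
\maketitle

\section{Introduction}

A polynomial that is bounded on a finite set can be exponentially large between the points of the set. The size of this growth governs the conditioning of least squares approximation, and it limits every method that recovers analytic functions from samples (see \cite{APS, PTK}). Let $\Pi_n^d$ be the space of polynomials of degree at most $n$ in $d$ variables and let $\|\cdot\|_E$ be the uniform norm on $E$. For a finite subset $X$ of a convex body $K \subset \RR^d$, define
$$
 \Lambda_n(X) = \sup\left\{\|p\|_K : p\in \Pi_n^d, \ \|p\|_X \le 1\right\}.
$$
This number is the same for real and for complex coefficients. Our aim is to find its growth rate when $X$ is uniformly distributed in $K$.

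We first recall the case of one variable. If $X$ consists of $M+1$ equally spaced points of an interval, the theorem of Coppersmith and Rivlin \cite{CR} states that, for large $n$,
\begin{equation}\label{eq:CR}
 c_1 \frac{n^2}{M} \le \log \Lambda_n(X) \le c_2 \frac{n^2}{M}, \qquad n \le M \le n^2.
\end{equation}
Pointwise bounds are due to Rakhmanov \cite{R2}, and points that follow a Jacobi weight are treated by Adcock, Platte and Shadrin \cite{APS}. From \eqref{eq:CR}, Platte, Trefethen and Kuijlaars \cite{PTK} deduced that a method which converges like $e^{-cM^\tau}$, $\tau>1/2$, for analytic functions has condition number at least $e^{c'M^{2\tau-1}}$.

In several variables, \eqref{eq:CR} can be iterated for a product grid on a cube. On other domains, the known results concern the threshold of stability. Let $\kappa_n$ be the maximum, on the diagonal, of the reproducing kernel of $\Pi_n^d$ for the uniform probability measure on $K$. Least squares approximation from $M$ random points is stable if $M \ge c\, \kappa_n \log n$ \cite{CDL}, and $\kappa_n$ has order $n^{d+1}$ on smooth domains \cite{CD}. Suitably chosen sets of $cn^d$ points have $\Lambda_n \le 2$ \cite{DP}, and density conditions for stable sampling are studied in \cite{BO, H}. As far as we know, the analog of \eqref{eq:CR} below the threshold has remained open, even on the disk.

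We obtain it on every convex body. The answer has a feature with no counterpart on an interval. On the unit ball $\BB^d$, for example, $\log \Lambda_n(X)$ has order
$$
 \frac{n^2}{M^{1/d}} \quad \hbox{for a grid}, \qquad \frac{n^{d+1}}{M} \quad \hbox{for independent random points},
$$
so that random points are exponentially better than a grid with the same density. The advantage disappears if the body has a vertex. On the ball we go beyond the order and show that $\log\Lambda_n(X)$ is asymptotically $\kappa_n/(2M)$.

The estimates on general bodies use Dubiner's metric \cite{Du}, together with the Bernstein inequality and the localized polynomials of Dai and Prymak \cite{DP}. The lower bounds come from counting dimensions, in the spirit of Landau \cite{L}. For the constant on the ball, we solve a flat model of the boundary layer. It is modeled on the saturated regions of discrete orthogonal polynomials of one variable \cite{DS, R1}, and its weight is an integral of Green functions, as in the formula of Buyarov and Rakhmanov \cite{BR}.

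Section 2 contains the statements and a discussion. General convex bodies are treated in Section 3 and the unit ball in Section 4.

The letters $c, c_1, c_2,\ldots$ stand for positive constants, not necessarily the same at each occurrence, and $A\sim B$ means that $A/B$ lies between two such constants. We write $|E|$ for the volume of $E$ and $\omega_d = |\BB^d|$, and we assume $d\ge 2$.

\section{Main results}

The first subsection deals with arbitrary convex bodies and the second with the unit ball. The consequence for analytic functions is derived in the third.

\subsection{Main results on convex domains}
Since $\Lambda_n$ is affine invariant, John's theorem allows us to assume that $\BB^d \subset K \subset d\,\BB^d$. In this subsection and in Section 3, constants depend only on $d$ unless we say otherwise. For a unit vector $\xi$, let $\ell_\xi(x) = \la x,\xi\ra - \min_{z\in K}\la z,\xi\ra$. Dubiner's metric is
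$$
 \rho(x,y) = \max_{|\xi|=1} \left|\sqrt{\ell_\xi(x)} - \sqrt{\ell_\xi(y)}\right|, \qquad x,y\in K.
$$
Let $B(x,r) = \{y\in K: \rho(x,y)\le r\}$ and define
\begin{equation}\label{eq:m}
 v(r) = \inf_{x\in K}\frac{|B(x,r)|}{|K|}, \qquad
 m = n \sup\left\{0<r\le 1 : M v(r) \le (nr)^d\right\}.
\end{equation}
Thus $m/n$ is the largest scale at which some ball expects no more than $(nr)^d$ points.

\begin{thm}\label{thm:main}
Let $X$ consist of $M \ge c_0 n^d$ independent points, uniformly distributed in $K$. With probability at least $1-c_1e^{-c_2 m^d}$,
\begin{equation}\label{eq:main}
 c_3\, m \le \log \Lambda_n(X) \le c_4 \left(m + (\log n)^{1/d}\right).
\end{equation}
\end{thm}

The two sides have the same order whenever $m \ge (\log n)^{1/d}$. By Lemma \ref{lem:geom} below, $c_1r^{2d}\le v(r)\le c_2r^{d+1}$, so that
\begin{equation}\label{eq:range}
 c_1 \frac{n^{d+1}}{M} \le m \le c_2 \frac{n^2}{M^{1/d}}.
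\end{equation}
Both extremes occur, with constants that depend on $K$. If the boundary is $C^2$, then $v(r)\sim r^{d+1}$ and $m\sim n^{d+1}/M$. If $K$ has a vertex, that is, a point with $d$ linearly independent outer normals, then $v(r)\sim r^{2d}$ and $m\sim n^2/M^{1/d}$. The second case includes polytopes and cones.

The lower bound in \eqref{eq:main} follows from a statement about arbitrary points.

\begin{prop}\label{prop:lower}
Let $X\subset K$ be finite and $c_1/n \le r\le 1$. If some ball $B(x,r)$ contains at most $c_2(nr)^d$ points of $X$, then $\log\Lambda_n(X) \ge c_3\, nr$.
\end{prop}

The upper bound needs more than a count of points, as grids show.

\begin{thm}\label{thm:grid}
Let $\Gamma$ be a lattice in $\RR^d$ and let $X$ be the intersection of $K$ with a translate of $h\Gamma$. Then, with constants that depend only on $\Gamma$,
$$
 \log\Lambda_n(X) \sim n^2h, \qquad c_1n^{-2}\le h\le c_2n^{-1}.
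$$
\end{thm}

Here $h\sim M^{-1/d}$. Hence a grid behaves on every convex body as random points do on a polytope. With $M \sim n^3$ points in the disk, $\log \Lambda_n$ has order $\sqrt n$ for a grid, whereas it is $O(\sqrt{\log n})$ for typical random points.

\subsection{Main result on the unit ball}

\begin{thm}\label{thm:ball}
Let $M=M_n$ satisfy $M/n^d\to\infty$ and $M\log n/n^{d+1}\to 0$. Let $X_n$ consist of $M$ independent points, uniformly distributed in $K=\BB^d$. Then, almost surely,
$$
 \lim_{n\to\infty}\frac{M}{n^{d+1}}\log\Lambda_n(X_n) = \frac{1}{(d+1)!}.
$$
\end{thm}

The uniform measure on $\BB^d$ is the projection of the uniform measure on the sphere in $\RR^{d+2}$, which gives $\kappa_n=\binom{n+d+1}{n}+\binom{n+d}{n-1}$. The theorem can therefore be written as
$$
 \log\Lambda_n(X_n) = (1+o(1))\frac{\kappa_n}{2M}.
$$
So the quantity that guarantees stability in \cite{CDL} also gives the exact rate at which stability is lost. We do not know whether this formula holds on all smooth convex bodies.

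\subsection{Approximation of analytic functions}
Let $x_1,x_2,\ldots$ be independent and uniform in $K$ and let $X_M=\{x_1,\ldots,x_M\}$. A method is a sequence of maps $F_M: C(K)\to C(K)$, not necessarily linear, such that $F_Mf$ depends only on $f|_{X_M}$. Its condition number $\operatorname{cond} F_M$ is the supremum of $\|F_Mf-F_Mg\|_K/\|f-g\|_{X_M}$. Fix a bounded open neighborhood $U$ of $K$ in $\CC^d$. The method has order $\tau$ if
$$
 \|f-F_Mf\|_K \le c_1e^{-c_2M^\tau}\|f\|_U
$$
for all bounded holomorphic $f$ on $U$ and all large $M$.

\begin{cor}
Suppose $v(r)\sim r^\alpha$ and $1/\alpha<\tau\le 1/d$, and let $\nu=(\alpha\tau-1)/(\alpha-d)$. Almost surely, every method of order $\tau$ satisfies $\log \operatorname{cond}F_M \ge c M^\nu$ for large $M$, and there is a method of order $\tau$ with $\log\operatorname{cond}F_M \sim M^\nu$.
\end{cor}

\begin{proof}
We follow the argument of \cite{PTK}. Let $n=\lfloor \ve M^\tau\rfloor$. By Theorem \ref{thm:main} and the Borel--Cantelli lemma, almost surely $\log\Lambda_n(X_M)\sim m\sim M^\nu$ for each small rational $\ve>0$ and all large $M$. For $p\in\Pi_n^d$ we have $\|p\|_U\le e^{cn}\|p\|_K$. Hence a method of order $\tau$ satisfies $F_M0=0$ and, if $\ve$ is small, $\|F_Mp\|_K\ge\frac12\|p\|_K$. This gives $\operatorname{cond}F_M\ge\frac12\Lambda_n(X_M)$.

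Conversely, the least squares fit from $\Pi_n^d$ is a projection with condition number at most $\sqrt M\Lambda_n(X_M)$. By the Bernstein--Walsh theorem, its error is at most $c_1\sqrt M\Lambda_n(X_M)e^{-c_2n}\|f\|_U$. Since $m\le c\,\ve n$ by \eqref{eq:range}, it has order $\tau$ if $\ve$ is small.
\end{proof}

Thus exponential ill-conditioning begins at $\tau=1/(d+1)$ on a smooth body, and already at $\tau=1/(2d)$ on a polytope or a cone.

\section{Coppersmith--Rivlin inequalities on convex domains}

The first subsection collects known results. The second describes the balls $B(x,r)$ and shows that a polynomial of degree $n$ is close to one of degree $cnr$ on such a ball. The results of Subsection 2.1 are proved in the third.

\subsection{The metric and localized polynomials}
The following facts are Theorems 1.1 and 2.1--2.3 of \cite{DP}.

\begin{thm}\label{thm:DP}
Let $n\ge1$, $p\in\Pi_n^d$, $x,y\in K$ and $r>0$.
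\begin{enumerate}
\item[(a)] There is a set $\Xi_n\subset K$, independent of $p$, with at most $cn^d$ points such that $\|p\|_K\le2\|p\|_{\Xi_n}$.
\item[(b)] $|p(x)-p(y)|\le cn\rho(x,y)\|p\|_K$.
\item[(c)] There is $P\in\Pi_n^d$ with $P(x)=1$ and $0\le P(z)\le c_1e^{-c_2\sqrt{n\rho(x,z)}}$ on $K$.
\item[(d)] $|B(x,2r)|\le4^d|B(x,r)|$.
\end{enumerate}
\end{thm}

The ball $B(x,r)$ is the intersection of $K$ with a family of slabs, so it is convex. For a convex body $D$ and a measurable $E\subset D$, the inequality of Brudnyi and Ganzburg \cite{BG} states that
\begin{equation}\label{eq:Remez}
 \|q\|_D\le\left(4d\,|D|/|E|\right)^k\|q\|_E,\qquad q\in\Pi_k^d.
\end{equation}

\subsection{Auxiliary inequalities}
Note that $\ell_\xi(0)\ge1$ and that $0\le\ell_\xi\le2d$ on $K$. Define
$$
 E(x,r)=\left\{u\in\RR^d: |\la u,\xi\ra|\le r\sqrt{\ell_\xi(x)}+r^2 \hbox{ for all } |\xi|=1\right\}.
$$
This is a symmetric convex body that contains $r^2\BB^d$, and $tE(x,r)\subset E(x,tr)$ for $t\ge1$.

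\begin{lem}\label{lem:geom}
For $x\in K$, $0<r\le1$ and $\lambda\ge1$,
\begin{gather}
 (1-c_1r^2)x+c_2E(x,r)\subset B(x,r)\subset x+2E(x,r), \label{eq:BE}\\
 v(r/\lambda)\le c\lambda^{-d-1}v(r),\qquad c_1r^{2d}\le v(r)\le c_2r^{d+1}. \label{eq:v}
\end{gather}
Moreover, $v(r)\sim r^{2d}$ if $K$ has a vertex and $v(r)\sim r^{d+1}$ if $\partial K$ is $C^2$.
\end{lem}

\begin{proof}
The second inclusion in \eqref{eq:BE} is immediate. Let $y$ belong to the set on the left, with $c_1=1/(8d)$ and $c_2$ small, and let $\ell=\ell_\xi$. Then
$$
 \ell(y)\ge\tfrac12\ell(x)+c_1r^2-c_2\big(r\sqrt{\ell(x)}+r^2\big)\ge0,
$$
so $y\in K$. Also $|\ell(y)-\ell(x)|\le r\max\{\sqrt{\ell(x)},r\}$, so $\rho(x,y)\le r$. In particular, $|B(x,r)|\sim|E(x,r)|$.

If $x=tx^*$ with $x^*\in\partial K$ and $0\le t\le1$, then $\ell_\xi(x)\ge\ell_\xi(x^*)/(2d)$. Hence $v(r)\sim\inf_{x\in\partial K}|E(x,r)|$. For $x\in\partial K$ choose $\xi$ with $\ell_\xi(x)=0$, and write $E=E(x,r)$. Then
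$$
 \lambda E(x,r/\lambda)\subset E\cap\{u:|\la u,\xi\ra|\le r^2/\lambda\}.
$$
Let $s$ be the area of $E\cap\xi^\perp$, which is the largest of the parallel sections. The set on the right has volume at most $2r^2s/\lambda$, whereas $|E|\ge2r^2s/d$. This proves the first inequality in \eqref{eq:v}, which implies $v(r)\le cr^{d+1}$. The lower bound follows from $r^2\BB^d\subset E(x,r)$.

At a vertex, $E(x,r)$ lies in $d$ independent slabs of width $2r^2$, so $v(r)\sim r^{2d}$. If $K=\BB^d$ and $x=te_d$, $t\ge0$, then $\ell_\xi(x)\ge\max\{1-t,|\xi'|^2/2\}$ for $\xi=(\xi',\xi_d)$. So $E(x,r)$ contains a box with $d-1$ sides $cr$ and one side $cr(\sqrt{1-t}+r)$, and
\begin{equation}\label{eq:ballvol}
 |B(x,r)|\ge c\,r^d\big(\sqrt{1-|x|^2}+r\big),\qquad K=\BB^d.
\end{equation}
If $\partial K$ is $C^2$, each $x\in K$ lies in a ball of fixed radius inside $K$. Since $E(x,r)$ increases with the body, we get $v(r)\sim r^{d+1}$.
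\end{proof}

The next lemma uses inscribed parabolas, as does the proof of (b) in \cite{DP}.

\begin{lem}\label{lem:Taylor}
For each $A\ge2$ there is $c_A$ with the following property. Let $p\in\Pi_n^d$, $x\in K$, $0<r\le1$ and $k\ge c_Anr$. The Taylor polynomial $q$ of $p$ of degree $k$ at $x$ satisfies
$$
 \|p-q\|_{B(x,r)}\le A^{-k}\|p\|_K.
$$
\end{lem}

\begin{proof}
Let $\|p\|_K=1$. We first show that, for all $r>0$,
\begin{equation}\label{eq:BW}
 |p(x+u+iw)|\le e^{cnr},\qquad u,w\in E(x,r).
\end{equation}
For $r>1/4$ this follows from $|p(z)|\le(c+c|z|)^n$. For $r\le1/4$, let $s=4r$, $a=(x+u)/(1+s^2)$ and $\gamma(t)=(1-t^2)a+tw/s$, so that $\gamma(is)=x+u+iw$. For $\ell=\ell_\xi$ we have $\ell(x+u)\ge\frac12\ell(x)-\frac32r^2$, and hence
$$
 \ell(a)=\frac{\ell(x+u)+s^2\ell(0)}{1+s^2}\ge\frac{\ell(x)+r^2}{4},\qquad
 \frac{|\la w,\xi\ra|}{s}\le\frac{\sqrt{\ell(x)}+r}{4}\le\sqrt{\ell(a)}.
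$$
For $|t|\le1/2$ it follows that $\ell(\gamma(t))\ge\frac34\ell(a)+t^2-|t|\sqrt{\ell(a)}\ge0$, that is, $\gamma(t)\in K$. Thus $p\circ\gamma$ has degree at most $2n$ and is bounded by $1$ on $[-\frac12,\frac12]$. The Bernstein--Walsh inequality gives $|p(\gamma(is))|\le e^{4ns}$, which proves \eqref{eq:BW}.

By \eqref{eq:BE}, a point of $B(x,r)$ has the form $x+2u$ with $u\in E(x,r)$. By \eqref{eq:BW}, $|p(x+\zeta u)|\le e^{4cAnr}$ for complex $|\zeta|\le4A$. Cauchy's estimate bounds the Taylor remainder at $\zeta=2$ by $e^{4cAnr}(2A)^{-k}$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:local}
Let $X$ consist of $M$ independent uniform points in $K$. Let $x\in K$, $1/n\le r\le1$ and $M|B(x,r)|/|K|\ge c_1(nr)^d$. With probability at least $1-c_2e^{-(nr)^d}$, every $p\in\Pi_n^d$ with $|p(x)|\ge\frac12\|p\|_K$ satisfies $\|p\|_K\le e^{c_3nr}\|p\|_X$.
\end{lem}

\begin{proof}
Let $B=B(x,r)$, $A=32d$ and $k=\lceil c_Anr\rceil$. The sets $\{y\in B:q(y)^2\ge1\}$, with $q\in\Pi_k^d$ real, form a family of Vapnik--Chervonenkis dimension at most $N=\dim\Pi_{2k}^d$. By the $\ve$-net theorem \cite{BEHW}, $j\ge cN$ independent uniform points of $B$ meet every such set of volume at least $|B|/2$, with probability at least $1-2e^{-c'j}$. We condition on the number of points of $X$ in $B$ and use Chernoff's bound. If $c_1$ is large, $X$ has this property with the stated probability.

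We may take $p$ real with $\|p\|_K=1$. Let $q$ be as in Lemma \ref{lem:Taylor}, so $|q(x)|\ge\frac12$. By \eqref{eq:Remez}, $|q|\ge\frac12(8d)^{-k}$ on at least half of $B$, and therefore at a point of $X \cap B$. At that point $|p|\ge\frac14(8d)^{-k}$.
\end{proof}

\subsection{Proof of the results on convex domains}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\ve>0$ be small, $k=\lfloor\ve nr\rfloor$ and $j=\lfloor n/(2k)\rfloor$. Take $c_1=1/\ve$ and $c_2=\ve^d/d!$. Then $k\ge1$, $jr\ge1/(4\ve)$, and there is a nonzero $q\in\Pi_k^d$ that vanishes on $X\cap B(x,r)$.

Let $P\in\Pi_j^d$ be given by Theorem \ref{thm:DP}(c). By (b), $P\ge\frac12$ on $B_0=B(x,c/j)$ for a small $c$. Normalize $q$ by $\|q\|_{B_0}=1$ and let $p=qP^k\in\Pi_n^d$. Then $\|p\|_K\ge2^{-k}$. If $t=\rho(x,z)\ge r$, then \eqref{eq:Remez} for $B_0\subset B(x,t)$, together with (c) and (d), gives
$$
 |p(z)|\le\left(c\,(jt)^{2d}e^{-c'\sqrt{jt}}\right)^k\le4^{-k},
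$$
provided that $\ve$ is small enough. Hence $\Lambda_n(X)\ge2^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By enlarging $c_1$, we may assume that $m$, and therefore $n$, is large. Let $\lambda$ be a large constant.

For the lower bound, choose $r_0\in[m/(2n),m/n]$ with $Mv(r_0)\le(nr_0)^d$ and put $r=r_0/\lambda$. By \eqref{eq:v}, $Mv(r)\le c\lambda^{-1}(nr)^d$. Fix a ball with $|B(x,r)|\le2v(r)|K|$. By Chernoff's bound, it satisfies the hypothesis of Proposition \ref{prop:lower} with probability at least $1-e^{-cm^d}$.

For the upper bound, put $r_1=n^{-1}\max\{2m,(\log n)^{1/d}\}$ and $r=\lambda r_1$. If $c_0$ and $n$ are large, then $r\le1$ by \eqref{eq:range}. By \eqref{eq:m} and \eqref{eq:v},
$$
 Mv(r)\ge c\lambda^{d+1}Mv(r_1)\ge c\lambda(nr)^d.
$$
So Lemma \ref{lem:local} applies at every point of $\Xi_n$. It gives $\log\Lambda_n(X)\le cnr$, except with probability $cn^de^{-(nr)^d}\le cn^{-1}e^{-m^d}$.
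\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Use coordinates in which $\Gamma=\ZZ^d$. The lower bound is \eqref{eq:CR} for polynomials in the first coordinate.

For the upper bound, let $|p(x)|=\|p\|_K=1$, $r=\lambda nh$ and $k=\lceil c_Anr\rceil$, and let $q$ be as in Lemma \ref{lem:Taylor}. By \eqref{eq:BE}, $B(x,r)$ contains a cube of side $cr^2$ within distance $c'r^2$ of $x$. If $\lambda$ is large in terms of $A$, the cube contains a product grid of $(k+1)^d$ points of $X$ with spacing comparable to $r^2/k$. Lagrange's formula in each variable gives
$$
 1=|q(x)|\le A_0^k\left(\|p\|_X+A^{-k}\right),
$$
where $A_0\ge1$ depends only on $\Gamma$. Take $A=2A_0$, then fix $\lambda$, and finally choose $c_2$ so that $r\le1$. We obtain $\Lambda_n(X)\le2A_0^k\le e^{cn^2h}$.
\end{proof}

\section{Coppersmith--Rivlin inequality on the unit ball}

For the exact constant we need a version of Lemma \ref{lem:local} that holds down to the critical density. It is prepared for trigonometric polynomials in the first subsection and given a weighted form in the second. The third subsection transfers it to the ball. In this section constants may depend on all fixed parameters, but not on the large parameters $T$, $R$ and $n$.

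\subsection{Trigonometric polynomials at random points}
Let $Q=[-\frac12,\frac12]^d$. For a nonempty compact $S\subset\RR^d$, let $S_\eta$ be its closed $\eta$-neighborhood and $h_S$ its support function. Let $\CT(S)$ be the span of $e^{i\la\xi,x\ra}$, $\xi\in S\cap2\pi\ZZ^d$. If a trigonometric polynomial $q$ has at most $k+1$ frequencies in each variable, then \cite{FM}
\begin{equation}\label{eq:Turan}
 \|q\|_Q\le(c/|E|)^{dk}\|q\|_E,\qquad E\subset Q.
\end{equation}

\begin{lem}\label{lem:trig}
Let $\theta>|S|$ and $\ve>0$. Let $Y$ consist of at least $\theta(T/2\pi)^d$ independent uniform points in $Q$. For large $T$, with probability at least $1-e^{-T}$,
$$
 \|f\|_Q\le e^{\ve T}\|f\|_Y,\qquad f\in\CT(TS).
$$
\end{lem}

\begin{proof}
Choose $\eta$ with $|S_{2\eta}|<\theta$. The set $TS_\eta\cap2\pi\ZZ^d$ has $N\sim T^d$ elements $\xi_l$, and $Y$ has at least $N$ points $y_j$. Let $\Delta=\det[e^{i\la\xi_l,y_j\ra}]_{j,l=1}^N$ and $H=T^{-1}\log|\Delta|$. As a function of $dN$ variables, $\Delta$ is a nonzero trigonometric polynomial with integer coefficients. Jensen's formula, applied in one variable at a time, gives $\EE H\ge0$.

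Put $Z_j=\max_{y_j}H-H\ge0$. By \eqref{eq:Turan}, given the other points, $Z_j>t$ with probability at most $c_1e^{-c_2t}$. The $j$th martingale difference of $H$ is
$$
 \EE[Z_j\mid y_1,\ldots,y_{j-1}]-\EE[Z_j\mid y_1,\ldots,y_j],
$$
so these differences have a uniformly bounded conditional exponential moment. The exponential Chebyshev inequality yields
\begin{equation}\label{eq:conc}
 \operatorname{Prob}\,(H\le-tN)\le e^{-ct^2N},\qquad0<t\le1.
\end{equation}

Suppose that $f\in\CT(TS)$, $\|f\|_Q=1$ and $\|f\|_Y<e^{-\ve T}$. Let $k=\lfloor T/\log^2T\rfloor$ and let $q$ have frequencies in $2\pi\{0,\ldots,k\}^d$, so that $fq\in\CT(TS_\eta)$. By Bernstein's inequality, $|f|\ge\frac12$ on a cube of side $c/T$. Hence, by \eqref{eq:Turan},
$$
 \|fq\|_Y\le e^{-\ve T}\|q\|_Q\le e^{-\ve T+ck\log T}\|fq\|_Q\le e^{-\ve T/2}\|fq\|_Q.
$$
It follows that the matrix defining $\Delta$ has at least $k^d$ singular values not exceeding $Ne^{-\ve T/2}$. All its singular values are at most $N$. Therefore $H\le-cN/\log^{2d}T$. Since $d\ge2$, \eqref{eq:conc} shows that this has probability at most $e^{-T}$.
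\end{proof}

\begin{lem}\label{lem:approx}
Let $0<\eta<1$ and $c_\eta=\eta^2/320$. Let $S$ be a compact convex subset of a fixed ball and let $x_0\in\frac12Q$. Suppose that $f$ is holomorphic near $2Q+i\BB^d$ and satisfies there
$$
 \log|f(x+iy)|\le T\left(h_S(-y)+c_\eta\right).
$$
If $T$ is large, independently of $f$, $S$ and $x_0$, then there is $g\in\CT(TS_\eta)$ with
$$
 \left|f(x)e^{-T|x-x_0|^2}-g(x)\right|\le e^{-c_\eta T},\qquad x\in Q.
$$
\end{lem}

\begin{proof}
Let $F(z)=f(z)\exp(-T\sum_j(z_j-x_{0,j})^2)$. Take smooth functions $\chi,\psi$ with values in $[0,1]$ and support inside $Q$, such that $\psi=1$ on $\frac34Q$ and $\chi=1$ near the support of $\psi$. Let $a_\xi$ be the Fourier coefficients of $\chi F$ on $Q$, and let $g$ be the part of the Fourier series with $\xi\in TS_\eta$.

If $\xi\notin TS_\eta$, there is a unit vector $w$ with $\la\xi,w\ra\ge T(h_S(w)+\eta)$. In the integral for $a_\xi$ we move the contour to $z=x-itw$, where $t=\eta\psi(x)/2$. On the new contour,
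$$
 T^{-1}\log\left|F(z)e^{-i\la\xi,z\ra}\right|\le c_\eta-|x-x_0|^2-t(\eta-t)\le-4c_\eta,
$$
because either $t=\eta/2$ or $|x-x_0|\ge1/8$. Thus $|a_\xi|\le ce^{-4c_\eta T}$. Cauchy's estimate at radius $c/T$ and integration by parts also give $|a_\xi|\le ce^{c_\eta T}(T/(1+|\xi|))^{2d+2}$. Taking the geometric mean of the two bounds and summing, we get $|\chi F-g|\le cT^{d+1}e^{-3c_\eta T/2}$. Finally, $|F-\chi F|\le e^{-4c_\eta T}$ on $Q$.
\end{proof}

\subsection{Weights for the boundary layer}
Fix a period $L$ and let $\sigma(w)=\frac L\pi\sin\frac{\pi w}L$. Let $G(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|$ be the Green function of $[-1,1]$. For $0\le b\le L/(2\pi)$ define
$$
 g_b(w)=\frac L\pi\,G\left(\frac{\cos(\pi w/L)}{\sqrt{1-(\pi b/L)^2}}\right),\qquad J_b=\{y\in\RR:|\sigma(y)|\ge b\}.
$$
The function $g_b$ is nonnegative, $L$-periodic and symmetric about both axes. It vanishes on $J_b$, is harmonic elsewhere and equals $|\im w|+O(1)$; in particular $g_0(w)=|\im w|$. Moreover, $|\nabla g_b|=|\sigma|/|\sigma^2-b^2|^{1/2}$. Integration gives, for real $y\notin J_b$,
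\begin{equation}\label{eq:g}
 \sqrt{b^2-\sigma(y)^2}\le g_b(y)\le g_b(0)=\frac L\pi\operatorname{artanh}\frac{\pi b}L\le2b.
\end{equation}
The normal derivative of $g_b$ on the real line is
$$
 \psi_b(y)=\frac{|\sigma(y)|}{\sqrt{\sigma(y)^2-b^2}}\quad\hbox{if }|\sigma(y)|>b,\qquad\psi_b(y)=0\quad\hbox{if }|\sigma(y)|<b,
$$
with $\psi_0\equiv1$. Its mean over a period is $1$.

A \emph{profile} is a function $\beta:[0,1]\to[0,L/(2\pi)]$ that is positive and $C^1$ with $\beta'<0$ on an interval $[0,s_*]$, and is zero on $(s_*,1]$. Given a profile, define for $0\le k\le1$
$$
 U_k(w)=\int_0^kg_{\beta(s)}(w)\dd s,\qquad\phi_k(y)=\int_0^k\psi_{\beta(s)}(y)\dd s,\qquad W=U_1|_\RR.
$$

\begin{lem}\label{lem:Green}
{\rm(i)} Let $q$ be an $L$-periodic trigonometric polynomial with frequencies in $[-Rk,Rk]$. If $|q|\le e^{RW}$ on $J_{\beta(1)}$, then $|q|\le e^{RU_k}$ on $\CC$.

{\rm(ii)} $W$ is $C^1$ and $\phi_k(y)$ is continuous in $(k,y)$. As $y+it\to y_0\in\RR$, uniformly in $k$,
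$$
 U_k(y+it)\le W(y_0)+W'(y_0)(y-y_0)+\phi_k(y_0)|t|+o(|y+it-y_0|).
$$
\end{lem}

\begin{proof}
Since $\beta$ is nonincreasing, $U_k$ is harmonic outside $J_{\beta(k)}\subset J_{\beta(1)}$ and equals $W$ on $J_{\beta(k)}$. The function $\log|q|-RU_k$ is bounded above, so (i) follows from the maximum principle.

For $0<\im w\le1$ and $s\le s_*$ we have $|\nabla g_{\beta(s)}(w)|\le c\big||\sigma(w)|-\beta(s)\big|^{-1/2}$. Hence the functions $s\mapsto\nabla g_{\beta(s)}(w)$ are bounded in $L^{3/2}[0,1]$. As $w$ tends to a real point they converge almost everywhere, and therefore in $L^1$. Thus the gradients $\nabla U_k$ are equicontinuous on $0\le\im w\le1$. Since $U_k\le W$ on $\RR$, (ii) follows.
\end{proof}

Write $z=(z',z_d)$. Let $\CT_R$ be the space of trigonometric polynomials on $\RR^d$ with period $L$ in each variable and frequencies in $R\,\BB^d$. Define
\begin{equation}\label{eq:Wnorm}
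 \|f\|_W=\max\left\{|f(z)|e^{-RW(z_d)}:z\in\RR^d,\ z_d\in J_{\beta(1)}\right\},\qquad f\in\CT_R.
\end{equation}
We expand $f(z)=\sum e^{iR\la\xi',z'\ra}q_{\xi'}(z_d)$, a sum of $O(R^{d-1})$ terms with $|\xi'|\le1$. The frequencies of $q_{\xi'}$ are at most $Rk(\xi')$ in modulus, where $k(\xi')=\sqrt{1-|\xi'|^2}$. Since $q_{\xi'}$ is a Fourier coefficient of $f$, Lemma \ref{lem:Green}(i) gives
\begin{equation}\label{eq:terms}
 |q_{\xi'}|\le\|f\|_We^{RU_{k(\xi')}}\quad\hbox{on }\CC,\qquad\|f\|_{\RR^d}\le cR^{d-1}e^{RW(0)}\|f\|_W.
\end{equation}
The compact set $S(y)=\{\xi:|\xi'|\le1,\ |\xi_d|\le\phi_{k(\xi')}(y)\}$ will serve as the local spectrum at height $y$. Its volume is
\begin{equation}\label{eq:D}
 D(y)=2\int_0^1\psi_{\beta(s)}(y)V(s)\dd s,\qquad V(s)=\omega_{d-1}(1-s^2)^{\frac{d-1}2}.
\end{equation}

\begin{prop}\label{prop:max}
Let $\Omega\subset\RR^d$ be compact. Let $\theta$ be a positive continuous function on a bounded neighborhood of $\Omega$, with $\theta(z)>D(z_d)$ on $\Omega$. Let $Y$ be a Poisson process on this neighborhood with intensity at least $\theta(z)(R/2\pi)^d$. For $\ve>0$ and large $R$, the following holds with probability at least $1-e^{-cR}$: if $f\in\CT_R$ and the maximum in \eqref{eq:Wnorm} is attained in $\Omega$, then
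$$
 \|f\|_Y\ge e^{-\ve R}\|f\|_W.
$$
\end{prop}

\begin{proof}
By compactness, it is enough to fix $z^0\in\Omega$ and treat maxima in $z^0+\frac\delta2Q$ for one small $\delta$. Let $y_0=z_d^0$ and $S=S(y_0)$, and choose $\eta$ with $|S_\eta|<\theta(z^0)$. Let $\|f\|_W=1$ be attained at $z^0+\delta\zeta_0$. Put $T=\delta R$ and
$$
 \tilde f(\zeta)=f(z^0+\delta\zeta)\exp\left(-RW(y_0)-TW'(y_0)\zeta_d\right).
$$
If $\delta$ is small, then $|\tilde f(\zeta_0)|\ge e^{-c_\eta T/4}$, since $W$ is $C^1$. Moreover, by \eqref{eq:terms} and Lemma \ref{lem:Green}(ii), each term in the expansion of $\tilde f$ satisfies the hypothesis of Lemma \ref{lem:approx} for the segment $\{\xi'\}\times[-\phi_{k(\xi')}(y_0),\phi_{k(\xi')}(y_0)]\subset S$. Summing, we obtain $g\in\CT(TS_\eta)$ with
$$
 \left|\tilde f(\zeta)e^{-T|\zeta-\zeta_0|^2}-g(\zeta)\right|\le cR^{d-1}e^{-c_\eta T},\qquad\zeta\in Q.
$$
Fix $\theta_0$ with $|S_\eta|<\theta_0<\theta(z^0)$. For small $\delta$, thinning shows that $(Y-z^0)/\delta$ contains at least $\theta_0(T/2\pi)^d$ independent uniform points of $Q$, except with probability $e^{-cT^d}$. By Lemma \ref{lem:trig}, except with probability $e^{-T}$, we have $|g|\ge\frac12e^{-c_\eta T/2}$ at one of them. At that point $|\tilde f|\ge e^{-c_\eta T}$. Since $W\ge0$, we conclude that $\|f\|_Y\ge e^{-(1+\|W'\|_\RR)\delta R}$, which is at least $e^{-\ve R}$ for small $\delta$.
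\end{proof}

\subsection{Proof of Theorem \ref{thm:ball}}
Write $X=X_n$ and put
$$
 a=\frac{\pi\omega_dn^d}{(2\pi)^dM},\qquad R=na,\qquad\gamma_d=\int_0^1\int_s^1V(t)\dd t\dd s=\frac{\omega_{d-1}}{d+1}.
$$
The hypotheses say that $a\to0$ and $R/\log n\to\infty$. Since $\omega_{d-1}\omega_d=2(2\pi)^{d-1}/d!$, we have to prove that
\begin{equation}\label{eq:goal}
 R^{-1}\log\Lambda_n(X)\to\gamma_d.
\end{equation}
The exceptional events below have total probability $O(n^de^{-cR})$. This is summable in $n$, so we disregard them.

Near the boundary point $e_d$ we use the map
$$
 \Psi(u)=\big(u',\sqrt{1-u_1^2-\cdots-u_d^2}\,\big).
$$
It is even in $u_d$, satisfies $1-|\Psi(u)|^2=u_d^2$, and maps the upper half of the open ball onto itself with Jacobian $u_d/\sqrt{1-|u|^2}$ in modulus. Let $\tilde X=\{z:|az|<1,\ \Psi(az)\in X\}$. In each of the half-spaces $\pm z_d>0$, this set has intensity
\begin{equation}\label{eq:intensity}
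 \frac{\pi|z_d|}{\sqrt{1-a^2|z|^2}}\left(\frac R{2\pi}\right)^d.
\end{equation}
For fixed $t<1$, we can keep a Poisson number of points of $X$ with mean $tM$. Thus, in each half-space, we may assume that $\tilde X$ contains a Poisson process with $t$ times the intensity \eqref{eq:intensity}.

Both profiles used below satisfy $\beta\le\omega_d+3$, and we apply Subsection 4.2 with a parameter $R'\le2R$ in place of $R$. By \eqref{eq:g}, there is then a constant $C$, depending only on $d$, such that $R'W(0)+3R\le CR$.

\begin{proof}[Proof of the upper bound in \eqref{eq:goal}]
Let $0<\delta<1$ and take
$$
 \beta(s)=\delta+(1+\delta)\int_s^1(V(t)+\delta)\dd t.
$$
Since $V\le|\beta'|/(1+\delta)$, the substitution $b=\beta(s)$ in \eqref{eq:D} gives $D(y)\le\pi|y|/(1+\delta)$. Choose $\eta>0$ with $(1+\eta)^{d+1}<1+\delta$ and let $R'=(1+\eta)R$.

Let $p\in\Pi_n^d$ with $\|p\|_{\BB^d}=1$, and choose $x\in\Xi_n$ with $|p(x)|\ge\frac12$. There are $O(n^d)$ possible points $x$, and we treat each separately. Put $y=\sqrt{1-|x|^2}/a$. If $y\ge y_1$, where $y_1$ is large and depends only on $d$, then \eqref{eq:ballvol} shows that Lemma \ref{lem:local} applies with $r=\delta a$. It gives $\|p\|_X\ge e^{-c_3\delta R}$.

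Suppose that $y<y_1$. After a rotation, $x=\Psi(az^*)$ with $z^*=ye_d$. Let $P(z)=p(\Psi(az))$. We regard $p$ as a polynomial on the unit sphere of $\RR^{d+1}$. For small complex $u$, the point $Z=(\Psi(u),u_d)$ lies on the complexification of a great circle, so $|p(Z)|\le e^{n|\im Z|}$. Hence, uniformly on bounded sets,
$$
 \log|P(z)|\le R\left(|\im z|+o(1)\right).
$$
Take $L$ large, with $L\ge8y_1$ and $L\ge C/c_\eta$. Lemma \ref{lem:approx}, applied to $P(L\,\cdot)$ with $T=LR$ and $S=\BB^d$, gives $f\in\CT_{R'}$ such that
\begin{equation}\label{eq:Pf}
 \left|P(z)e^{-R|z-z^*|^2/L}-f(z)\right|\le e^{-CR},\qquad z\in LQ.
\end{equation}
Since $|f(z^*)|\ge\frac14$, \eqref{eq:terms} gives $\|f\|_W\ge e^{-R'W(0)-\delta R}$. On $LQ\setminus\frac L2Q$ we have $|z-z^*|\ge L/8$, so $|f|\le2e^{-CR}<\|f\|_W$. The maximum in \eqref{eq:Wnorm} is therefore attained in one of the two sets $\frac L2Q\cap\{\pm z_d\ge\delta\}$.

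By \eqref{eq:intensity}, Proposition \ref{prop:max} applies to each of these sets with $\theta(z)=\pi|z_d|(1+\eta)^{-d-1}$. Together with \eqref{eq:Pf}, it yields
$$
 \|p\|_X\ge e^{-\delta R}\|f\|_W-e^{-CR}\ge\tfrac12e^{-R'W(0)-2\delta R}.
$$
Combining the two cases, we obtain
$$
 \limsup_{n\to\infty}R^{-1}\log\Lambda_n(X)\le\max\{c_3\delta,\,(1+\delta)W(0)+2\delta\}.
$$
By \eqref{eq:g}, the right-hand side tends to $\gamma_d$ as $L\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:goal}]
Let $b=\int_0^1V(t)\dd t=\omega_d/2$ and $0<\delta<\min\{b,\frac12\}$. Take $\beta(s)=\int_s^1V(t)\dd t$ where this integral is at least $\delta$, and $\beta(s)=0$ elsewhere. Define $b_L\in(0,L/2)$ by $\sigma(b_L)=b$. Then $W=0$ on $[b_L,L/2]$, and $b_L\to b$ as $L\to\infty$. From \eqref{eq:D} we obtain, for $0\le y\le L/2$,
\begin{equation}\label{eq:D2}
 D(y)\le\pi y\quad\hbox{if }\sigma(y)\ge\delta,\qquad\int_0^{L/2}D(y)\dd y=Lb.
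\end{equation}
Moreover, since $\sigma'\le1$,
\begin{equation}\label{eq:excess}
 \int_0^{b_L}D(y)\dd y\ge2\delta b+2\int_\delta^b\sqrt{b^2-t^2}\dd t=\frac{\pi b^2}2+4\ve,
\end{equation}
where $\ve>0$ depends only on $\delta$ and $d$. Choose $0<\eta<\delta$ such that
$$
 (1-\eta)^{-d}(1+\eta)^{d-1}\frac{\pi(b+\eta)^2}2<\frac{\pi b^2}2+\ve,
$$
and put $R'=(1-\eta)R$ and $\lambda=\eta/(4C\sqrt d)$. Finally, take $L$ large, with $b_L<b+\eta$ and $\lambda\eta L/2\ge e$.

We first construct a trigonometric polynomial that vanishes at the sample points in the layer. With $Q'=[-\frac12,\frac12]^{d-1}$, let
$$
 \Omega_1=LQ'\times\{y\in[0,b_L]:\sigma(y)\ge\delta\},\qquad\Omega_2=LQ'\times[b_L,L/2].
$$
Let $Y_1$ be the part of $\tilde X$ in $(1+\eta)LQ'\times(0,b+\eta)$, which is a neighborhood of $\Omega_1$. Let $Y_2$ be an auxiliary Poisson process on a neighborhood of $\Omega_2$, with intensity $(D(z_d)+t)(R'/2\pi)^d$ for some $t>0$.

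We count in units of $L^{d-1}(R'/2\pi)^d$. By \eqref{eq:intensity}, the expected size of $Y_1$ is at most $\pi b^2/2+\ve$. By \eqref{eq:D2} and \eqref{eq:excess}, that of $Y_2$ is at most $Lb-\pi b^2/2-3\ve$, if $t$ and the neighborhood are small. By Chernoff's bound, $Y_1\cup Y_2$ has size at most $Lb-\ve$. The functions in $\CT_{R'}$ that are even in $z_d$ form a space of dimension $Lb+o(1)$. Hence one of them, $f$, vanishes on $Y_1\cup Y_2$ and has $\|f\|_W=1$. As $\beta(1)=0$, we have $|f|\le e^{R'W}\le e^{CR}$ on all of $\RR^d$.

The maximum in \eqref{eq:Wnorm} is attained at some $z^*\in LQ'\times[0,L/2]$. By \eqref{eq:intensity} and \eqref{eq:D2}, Proposition \ref{prop:max} applies to $\Omega_1$ with $\theta(z)=(1-\eta)^{1-d}\pi z_d$. It also applies to $\Omega_2$. Since $f$ vanishes on $Y_1\cup Y_2$, the point $z^*$ lies in neither set. Thus $\sigma(z_d^*)<\delta$, so $z_d^*\le2\delta$, and \eqref{eq:g} gives
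\begin{equation}\label{eq:peak}
 |f(z^*)|=e^{R'W(z_d^*)}\ge e^{R'(\gamma_d-2\delta)}.
\end{equation}

Next we localize $f$. Let $k=\lceil CR\rceil$, $z^0=(z^{*\prime},0)$ and
$$
 F(z)=f(z)\prod_{j=1}^d\left(\frac{\sin\lambda(z_j-z_j^0)}{\lambda(z_j-z_j^0)}\right)^k.
$$
Then $F$ is even in $z_d$ and $|F(z^*)|\ge e^{-\delta R}|f(z^*)|$. We claim that $|F|\le1$ on $\tilde X$. If $|z_j-z_j^0|\ge\eta L/2$ for some $j$, the product is at most $e^{-k}$ in modulus. For the remaining points of $\tilde X$ with $z_d>0$, either $z\in Y_1$ and $f(z)=0$, or $b_L\le z_d\le L/2$ and $|f(z)|\le1$. This proves the claim.

It remains to return to the ball. The function $F(u/a)$ is a superposition of waves $e^{i\la\xi,u\ra}$ with $|\xi|\le(1-\eta/2)n$, against a measure of total variation $O(R^de^{CR})$. Truncating the Chebyshev expansion of $t\mapsto e^{i|\xi|t}$ approximates each wave on $\BB^d$, within $O(e^{-cn})$, by a polynomial of degree at most $(1-\eta/4)n$. Since $R=o(n)$, there is a polynomial $q$ of this degree, even in $u_d$, with $|q(u)-F(u/a)|\le1$ on $\BB^d$. For large $n$,
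$$
 p(x)=q\big(x',\sqrt{1-|x|^2}\,\big)\left(\frac{1+x_d}2\right)^{2k}
$$
belongs to $\Pi_n^d$. We have $|p|\le2$ on $X$: by the claim if $x_d>0$, and by the last factor if $x_d\le0$. At $x=\Psi(az^*)$ the last factor is $e^{-o(R)}$. Consequently, by \eqref{eq:peak},
$$
 \liminf_{n\to\infty}R^{-1}\log\Lambda_n(X)\ge(1-\delta)(\gamma_d-2\delta)-\delta
$$
for all small $\delta$. Letting $\delta\to0$ proves \eqref{eq:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} B. Adcock, R. B. Platte and A. Shadrin, Optimal sampling rates for approximating analytic functions from pointwise samples, \textit{IMA J. Numer. Anal.} \textbf{39} (2019), 1360--1390.

\bibitem{BO} R. J. Berman and J. Ortega-Cerd\`a, Sampling of real multivariate polynomials and pluripotential theory, \textit{Amer. J. Math.} \textbf{140} (2018), 789--820.

\bibitem{BEHW} A. Blumer, A. Ehrenfeucht, D. Haussler and M. K. Warmuth, Learnability and the Vapnik--Chervonenkis dimension, \textit{J. ACM} \textbf{36} (1989), 929--965.

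\bibitem{BG} Yu. A. Brudnyi and M. I. Ganzburg, On an extremal problem for polynomials in $n$ variables, \textit{Math. USSR Izv.} \textbf{7} (1973), 345--356.

\bibitem{BR} V. S. Buyarov and E. A. Rakhmanov, Families of equilibrium measures in an external field on the real axis, \textit{Sb. Math.} \textbf{190} (1999), 791--802.

\bibitem{CDL} A. Cohen, M. A. Davenport and D. Leviatan, On the stability and accuracy of least squares approximations, \textit{Found. Comput. Math.} \textbf{13} (2013), 819--834.

\bibitem{CD} A. Cohen and M. Dolbeault, Optimal sampling and Christoffel functions on general domains, arXiv:2010.11040.

\bibitem{CR} D. Coppersmith and T. J. Rivlin, The growth of polynomials bounded at equally spaced points, \textit{SIAM J. Math. Anal.} \textbf{23} (1992), 970--983.

\bibitem{DP} F. Dai and A. Prymak, Optimal polynomial meshes exist on any multivariate convex domain, arXiv:2205.14111.

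\bibitem{DS} P. D. Dragnev and E. B. Saff, Constrained energy problems with applications to orthogonal polynomials of a discrete variable, \textit{J. Anal. Math.} \textbf{72} (1997), 223--259.

\bibitem{Du} M. Dubiner, The theory of multi-dimensional polynomial approximation, \textit{J. Anal. Math.} \textbf{67} (1995), 39--116.

\bibitem{FM} N. Fontes-Merz, A multidimensional version of Tur\'an's lemma, \textit{J. Approx. Theory} \textbf{140} (2006), 27--30.

\bibitem{H} X. Huang, Polynomial spaces are locally Paley--Wiener: spectral geometry and sampling redundancy, arXiv:2611.25844.

\bibitem{L} H. J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, \textit{Acta Math.} \textbf{117} (1967), 37--52.

\bibitem{PTK} R. B. Platte, L. N. Trefethen and A. B. J. Kuijlaars, Impossibility of fast stable approximation of analytic functions from equispaced samples, \textit{SIAM Rev.} \textbf{53} (2011), 308--318.

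\bibitem{R1} E. A. Rakhmanov, Equilibrium measure and the distribution of zeros of the extremal polynomials of a discrete variable, \textit{Sb. Math.} \textbf{187} (1996), 1213--1228.

\bibitem{R2} E. A. Rakhmanov, Bounds for polynomials with a unit discrete norm, \textit{Ann. of Math.} \textbf{165} (2007), 55--88.

\end{thebibliography}

\end{document}
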